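\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Dynamical Sum Rules for Quantized Masses and Hyperbolic 3-Manifolds in 2+1 Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kholodenko described closed 2+1 universes with point masses by quadratic differentials, restricted their quantized masses by the Masur--Smillie sum rules, and associated their dynamics with pseudo-Anosov maps and hyperbolic 3-manifolds. Those sum rules concern one instant of time and do not say whether any solution of Einstein's equations has such dynamics. We obtain the complete dynamical sum rule for this class of universes. A mass spectrum admits a time-periodic solution with pseudo-Anosov monodromy if and only if it satisfies the Masur--Smillie conditions and has at least two particles of even order (at least three particles, if the differential is a square). Such solutions are then dense in the phase space. We also show that three species of particles, with $4Gm=\frac12,-\frac12,-1$, suffice to realize every mapping class of every closed oriented surface. Hence every closed oriented 3-manifold fibering over the circle, and the complement of every fibered knot or link, arises from an exact solution.
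\end{abstract}

\section{Introduction}

A point mass in 2+1 gravity is a conical singularity of a flat spacetime [1]. In Ref.[2] Kholodenko considered universes whose spatial slices are given by quadratic differentials. The masses are then quantized, and some of their combinations are forbidden by a theorem of Masur and Smillie [3]. He also proposed that the evolution is described by pseudo-Anosov maps, so that after compactification of time it produces hyperbolic 3-manifolds, knots and links (sections 6.2--6.4 of Ref.[2]). However, the pseudo-Anosov maps of Refs.[2,3] are not obtained from solutions of the field equations. In this paper we determine which mass spectra support periodic solutions of this kind, and which 3-manifolds appear.

The closest earlier results are the following. Benedetti and Guadagnini [4,5] associated two flat spacetimes with a quadratic differential. One is static. The other follows a Teichm\"{u}ller geodesic, has growing area, and is not periodic. Stationary spacetimes with spinning particles were studied by Barbot and Meusburger [6]. The motion which we consider is known in the theory of translation surfaces as the Rel flow. Much is known about it when all velocities are parallel, e.g.\ see Refs.[7--9], but we shall see that this case is never pseudo-Anosov. Hui [10], extending her work with Purcell [11], determined when the complement of closed straight lines in the flat 3-torus is hyperbolic. In our language this covers massless test particles on a torus. Finally, a theorem of Hilden, Lozano, Montesinos and Whitten [12] implies that every closed oriented 3-manifold has a Euclidean cone metric with angles in $\pi\mathbb{Z}$. Their construction provides no time direction. To our knowledge, neither of the two problems above has been solved before.

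In section 2 we define the universes and their monodromy. In section 3 we relate the type of the monodromy to the fate of the straight segments joining the particles. Section 4 contains the main result, Theorem 4.1, which gives the necessary and sufficient sum rule in every genus. It excludes infinitely many spectra allowed in Ref.[2], including all those made only of thorns and Y-type defects. In section 5 we prove that, when the number of particles is not fixed, the topology of the motion is arbitrary (Theorem 5.1). The scope of these results is discussed in section 6.

\section{Some essentials about moving conical singularities}

\subsection{Quadratic differentials and quantized masses}

Let $S$ be a closed connected oriented surface of genus $g$, and let $q$ be a quadratic differential on it with at most simple poles. The coordinate $w=\int\sqrt q$ is defined up to $w\rightarrow\pm w+c$. At a point of order $k\geq-1$ the metric $|dw|^2$ has cone angle $(k+2)\pi$. By Ref.[1], this corresponds to the mass
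\begin{equation}
4Gm=-\frac k2. \tag{2.1}
\end{equation}
We call the points of order $-1$, $1$ and $2$ \textbf{thorns}, \textbf{Y's} and \textbf{saddles}. Order $0$ is also allowed and describes a test particle.

The set $P$ of particles is finite and nonempty, and contains all zeros and poles. Its \textbf{spectrum} is $\kappa=(k_1,\dots,k_n;\varepsilon)$, where $\varepsilon=+1$ if $q$ is the square of an abelian differential and $\varepsilon=-1$ otherwise. The differentials with a given spectrum form a stratum. The sum rules used in Ref.[2] are given by

\medskip\noindent\textbf{Theorem 2.1} (Masur and Smillie [3]). \textit{The spectrum $\kappa$ occurs in genus $g$ if and only if $\sum k_i=4g-4$, $\varepsilon=-1$ whenever some $k_i$ is odd, and, after deletion of the entries $k_i=0$, $\kappa$ is none of $(4;-1)$, $(1,3;-1)$, $(-1,1;-1)$, $(\ ;-1)$.}

\subsection{Periodic universes}

\noindent\textbf{Definition 2.2.} \textit{A quadratic universe is the manifold $M=S\times\mathbb{R}$, with time $t$ and with $n$ disjoint world lines, each meeting every slice once. Off the world lines it has an atlas of charts $(w,t)$ with transitions $(w,t)\rightarrow(\pm w+c,t)$, $c$ constant. Near a world line of order $k$ there are coordinates $(z,t)$, with the particle at $z=0$, in which}
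\begin{equation}
w=z^{(k+2)/2}+vt,\qquad |v|<1,\qquad v=0\ \textit{ if $k$ is odd}. \tag{2.2}
\end{equation}
\textit{Here $v$ is constant. The metric is}
\begin{equation}
ds^2=-dt^2+|dw|^2. \tag{2.3}
\end{equation}

Every slice carries the quadratic differential $q_t=(dw)^2$. The metric is flat off the world lines. For odd $k$, Eq.(2.2) describes a static cone. For even $k$ it describes a cover of Minkowski space branched along a timelike line, which is a boosted static cone. Thus a quadratic universe is an exact solution of Einstein's equations with spinless particles of rest masses (2.1).

\medskip\noindent\textbf{Remark 2.3.} This form is essentially forced in the synchronous coordinates $ds^2=-dt^2+\gamma_t$ used in Ref.[2]. Along a normal geodesic the extrinsic curvature obeys $\dot K=-K^2$, so it vanishes if the geodesic exists for all $t\in\mathbb{R}$. Hence, if such geodesics avoiding the particles are dense, $\partial_t$ is parallel and Eq.(2.3) holds locally. The holonomy around a particle must then fix both $\partial_t$ and the direction of its world line. For odd $k$ it is a rotation by $\pi$, so the particle is at rest.

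\medskip\noindent\textbf{Definition 2.4.} \textit{A quadratic universe is periodic if it has a homeomorphism $\Phi$ which preserves the atlas and each world line and satisfies $t\circ\Phi=t+T$, $T>0$. The compactified spacetime $\bar M=M/\Phi$ fibers over the circle. The monodromy $f$ of this fibration is a mapping class of $S\setminus P$.}

\medskip
If $\varepsilon=+1$, a common velocity can be added to all particles. Up to replacing $\Phi$ by $\Phi^2$ and rescaling time, this changes neither the slices nor the monodromy. In this case we therefore keep the last particle at rest. The number of \textbf{mobile} particles is then
\begin{equation}
r=\begin{cases}\#\{i: k_i\text{ is even}\}, & \varepsilon=-1,\\ n-1, & \varepsilon=+1.\end{cases} \tag{2.4}
\end{equation}
The \textbf{phase space} consists of the initial data $(q,v)$, where $q$ is in the stratum and $v=(v_1,\dots,v_r)\in\mathbb{C}^r$, $|v_j|<1$, lists their velocities.

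We call $P_0\subset P$ \textbf{admissible} if it contains all particles of order $k\leq0$. Forgetting the other particles, we can regard $f$ as a mapping class of $S\setminus P_0$. Since $\sum k_i=4g-4$, we have $|P_0|\geq4$ for $g=0$ and $|P_0|\geq1$ for $g=1$. Thus $S\setminus P_0$ is always hyperbolic and contains essential simple closed curves, that is, curves which bound neither a disc nor a once-punctured disc.

\section{Saddle connections and the type of the monodromy}

We use two facts from Thurston's theory [13,14]. If a mapping class of $S\setminus P_0$ is not pseudo-Anosov, some power of it fixes an essential simple closed curve. If it is pseudo-Anosov, it fixes no measured foliation together with its measure.

\medskip\noindent\textbf{Lemma 3.1.} \textit{If all velocities in a periodic universe are real multiples of one unit vector $e$, then $f$ is not pseudo-Anosov on $S\setminus P_0$ for any admissible $P_0$.}

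\medskip\noindent\textbf{Proof.} Take a vector field which equals $\partial_t$ away from the moving particles and has the form $\partial_t+\chi v$ near each of them. Here $v$ is the velocity and $\chi$ is a cutoff function equal to $1$ near the world line. The flow of this field carries slices to slices and follows the world lines. The closed form $\pm\operatorname{Im}(\bar e\,dw)$ vanishes on the field, and hence is preserved by the flow. It is also preserved by $\Phi$. So $f$ fixes the measured foliation $|\operatorname{Im}(\bar e\,dw)|$. This foliation has at least three prongs at each point of $P\setminus P_0$, so it is a measured foliation of $S\setminus P_0$. $\square$

\medskip
A \textbf{saddle connection} is a straight segment in a slice which joins two particles, possibly equal, and has no particle in its interior. As long as it exists, its vector $\int dw$ changes at a rate equal to the relative velocity of its ends. We call it \textbf{permanent} if it exists for all $t$ and its vector is constant.

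The next proof uses a familiar method for excluding tori from branched covers of nonpositively curved spaces, e.g.\ see Ref.[15].

\medskip\noindent\textbf{Lemma 3.2.} \textit{If a periodic universe has no permanent saddle connection, then $f$ is pseudo-Anosov on $S\setminus P_0$ for every admissible $P_0$.}

\medskip\noindent\textbf{Proof.} Give $\bar M$ the Euclidean cone metric $dt^2+|dw|^2$. Make it an orbifold by assigning the group $\mathbb{Z}/3$ to the world lines of $P_0$. Its fiber is a hyperbolic 2-orbifold, so its universal cover $\widetilde M$ is a manifold. Near a lifted world line, $\widetilde M$ is the product of a line and a flat cone of angle at least $3\pi$. Elsewhere it is flat. By the Cartan--Hadamard theorem ([16], II.4.1), $\widetilde M$ is CAT(0). The orbifold group acts on it properly and cocompactly, preserving orientation.

Suppose that a power $f^j$, $j>0$, fixes an oriented essential curve $\gamma$. Then $\gamma$ has infinite order in the orbifold group and preserves $t$. It commutes with an element which shifts $t$ by $jT$. The two generate a group $A\cong\mathbb{Z}^2$. By the flat torus theorem ([16], II.7.1), the set $\mathrm{Min}(A)$, on which all elements of $A$ have minimal displacement, is closed and nonempty. It is a union of isometrically embedded planes, on each of which $A$ acts as a lattice of translations.

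One of these planes meets a singular line. Indeed, a plane which does not has a neighbourhood isometric to $\mathbb{R}^2\times(-\delta,\delta)$, on which $A$ acts by the same translations. If all planes were of this kind, $\mathrm{Min}(A)$ would be open, hence equal to $\widetilde M$. This is impossible because $\widetilde M$ has singular points.

Let the plane $\Pi$ meet a singular line. The space of directions at the intersection point is the spherical suspension of a circle of length greater than $2\pi$. In it $\Pi$ determines an isometrically embedded circle of length $2\pi$. A geodesic of length $2\pi$ which avoids the poles advances in longitude by exactly $2\pi$ and cannot close up. So the circle passes through one pole, and hence through both. It follows that $\Pi$ contains every singular line which it meets.

These lines are disjoint, hence parallel, and they form a locally finite family. There is more than one, because $t$ is strictly monotone on each, while the translation $\gamma$ preserves $t$. Two consecutive lines bound a flat strip with no singular point inside. The slices $t=\mathrm{const}$ of this strip form a permanent saddle connection. $\square$

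\section{Dynamical sum rules}

\noindent\textbf{Theorem 4.1.} \textit{A spectrum $\kappa$ is carried by a periodic quadratic universe with pseudo-Anosov monodromy on $S\setminus P$ if and only if it satisfies the conditions of Theorem 2.1 and}
\begin{equation}
r\geq2. \tag{4.1}
\end{equation}
\textit{When these conditions hold, a dense subset of the phase space consists of initial data of periodic universes whose monodromy is pseudo-Anosov on $S\setminus P_0$ for every admissible $P_0$.}

\medskip
Necessity follows from Theorem 2.1 and Lemma 3.1, since for $r\leq1$ all velocities are parallel. In the rest of this section we assume $r\geq2$. We shall show that in a generic non-periodic motion every ray leaving a particle is sooner or later crossed by a particle. We then approximate this motion by periodic ones.

\subsection{Coverings of the torus}

If $\varepsilon=-1$, let $\hat S$ be the double cover of $S$ on which $q=\omega^2$, and let $\iota$ be its involution. If $\varepsilon=+1$, let $\hat S=S$. The preimages of the particles are called \textbf{marked points}. For $\varepsilon=-1$, an odd particle gives one marked point at rest, and an even particle gives two with opposite velocities. Thus the velocity of a marked point $D$ is $L_D(v)$, where the linear form $L_D$ belongs to
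\begin{equation}
\mathcal L=\{0,\pm a_1,\dots,\pm a_r\}\ \ (\varepsilon=-1),\qquad
\mathcal L=\{0,a_1,\dots,a_r\}\ \ (\varepsilon=+1). \tag{4.2}
\end{equation}
Here $a_1,\dots,a_r$ are the coordinates of $\mathbb{C}^r$.

The periods of $\omega$ relative to the marked points give local coordinates on the stratum [17]. Hence the differentials whose periods all lie in some lattice $\Lambda\subset\mathbb{Q}(i)$ are dense. For such a differential, integration of $\omega$ from a marked point defines a branched cover $p:\hat S\rightarrow E=\mathbb{C}/\Lambda$. It sends all marked points to $0$, and $p\circ\iota=-p$ if $\varepsilon=-1$. Displacing the mobile particles by a small $a\in\mathbb{C}^r$, we obtain a nearby cover with
\begin{equation}
p(D)=L_D(a). \tag{4.3}
\end{equation}

Let $U\subset E^r$ be the set of $a$ for which the points $L(a)$, $L\in\mathcal L$, are distinct. The motion of these points along a path in $U$ extends to an isotopy of $E$, which can be taken odd if $\varepsilon=-1$. So the cover, with its marked points and involution, continues uniquely along the path. If the line $a+tv$ stays in $U$, continuation along it gives a quadratic universe.

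A direction is \textbf{rational} if it is parallel to a nonzero vector of $\Lambda$. We call the pair $(a,v)$ \textbf{generic} if

\smallskip
a) the $2r$ coordinates of $v$ in a basis of $\Lambda$ are independent over $\mathbb{Q}$;

b) $v_1$ and $v_2$ are not parallel;

c) the line $a+\mathbb{R}v$ lies in $U$.

\smallskip\noindent
By a), every half-orbit of the flow $b\rightarrow b+tv$ is dense in $E^r$. Also, $\lambda(v)$ is nonzero and has irrational direction for every nonzero linear form $\lambda$ with integer coefficients. Given $v$, condition c) excludes countably many hypersurfaces. Hence generic pairs are dense.

We shall also use the classical minimality criterion: if $\hat S$ has no saddle connection in a given direction, then every ray leaving a marked point in that direction is dense [18].

\subsection{Linear flows on coverings}

\noindent\textbf{Lemma 4.2.} \textit{Let $v$ satisfy a). Let $Z\subset E^r$ be a finite union of sets $Z_i=\{b:\lambda_i(b)=c_i\}$, with $\lambda_i$ nonzero integer forms. Assume that, whenever $\lambda_i$ and $\lambda_j$ are proportional (including $i=j$), no orbit of $b\rightarrow b+tv$ meets $Z_i$ and $Z_j$ at two different times. Let $Y$ be a finite connected covering of $E^r\setminus Z$. Then any lift to $Y$ of an orbit avoiding $Z$ is dense.}

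\medskip\noindent\textbf{Proof.} Let $O$ be the closure of the lift, and let $\mu(b)$ be the number of points of $O$ above $b$. Since $O$ is closed, $\mu$ is upper semicontinuous. So the set $V$ on which $\mu$ takes its minimal value is open and nonempty. Moreover, $\mu$ is constant along orbit segments which avoid $Z$. If a half-orbit of $b$ avoids $Z$, it enters $V$ by density, and therefore $b\in V$. In particular, the given orbit lies in $V$.

The orbit of a point outside $V\cup Z$ thus meets some $Z_i$ in the past and some $Z_j$ in the future. By assumption $\lambda_i$ and $\lambda_j$ are not proportional. Such a point satisfies two independent real conditions,
\[
\lambda_i(b)\in c_i+\mathbb{R}\lambda_i(v)+\Lambda,\qquad \lambda_j(b)\in c_j+\mathbb{R}\lambda_j(v)+\Lambda .
\]
Hence the complement of $V$ lies in a countable union of submanifolds of codimension two. A closed set of this kind does not disconnect a manifold, so the part of $Y$ above $V$ is connected and dense. In this part $O$ is nonempty and closed. It is also open, since $\mu$ is constant on $V$. Therefore $O=Y$. $\square$

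\subsection{Cutting of rays}

Let $\xi$ be an outgoing direction at a marked point $D$, and let $u\in\mathbb{C}$ be the corresponding unit vector. By Eq.(2.2), $\xi$ makes sense in all slices. Let $\sigma_t$ be the ray which leaves $D$ in the direction $\xi$ at time $t$, continued until it meets a marked point. We say that $\xi$ is \textbf{cut} at time $t$ if $\sigma_t$ ends at a marked point $D'$ and the relative velocity $(L_{D'}-L_D)(v)$ is not a real multiple of $u$.

\medskip\noindent\textbf{Lemma 4.3.} \textit{If $(a,v)$ is generic, every direction $\xi$ is cut at some time.}

\medskip\noindent\textbf{Proof.} Suppose that $\xi$ is never cut, and put $L=L_D$.

\smallskip\textbf{Case 1: $u$ is irrational.} Consider any saddle connection parallel to $u$, at any time $t$. Its vector is congruent modulo $\Lambda$ to $\lambda(a+tv)$, where $\lambda$ is the difference of the forms of its ends. We have $\lambda\neq0$ because $u$ is irrational. The vector $\lambda(v)$ is not parallel to $u$, since otherwise $\lambda(a+t'v)$ would vanish in $E$ for some $t'$, contrary to c).

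It follows that $\sigma_t$ is infinite for all $t$. It also follows that saddle connections parallel to $u$ occur only at countably many times. At any other time $t_0$ the ray $\sigma_{t_0}$ is dense. By b), some marked point $D'$ moves transversally to $u$ relative to $D$. The ray passes arbitrarily close to $D'$, and each of its points moves with velocity $L(v)$. So a sufficiently close passage sweeps over $D'$ at a time near $t_0$. This contradicts the fact that $\sigma_t$ is always infinite.

\smallskip\textbf{Case 2: $u$ is rational.} Now $\lambda(v)$ is transverse to $u$ for every nonzero integer form $\lambda$. Hence $\sigma_t$ can end only at a point $D'$ with $L_{D'}=L$, and then its vector lies in $\Lambda$. So the length of $\sigma_t$ is always at least $\ell$, the length of the shortest nonzero vector of $\Lambda$.

Choose $0<\rho<\ell$ such that $c=\rho u$ satisfies
\begin{equation}
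c\notin\lambda(a)+\mathbb{R}\lambda(v)+\Lambda,\qquad jc\notin\mathbb{R}\lambda(v)+\Lambda \tag{4.4}
\end{equation}
for all nonzero integer forms $\lambda$ and all integers $j\neq0$. By transversality only countably many values of $\rho$ are excluded. Let $x_t$ be the point of $\sigma_t$ at distance $\rho$ from $D$. It lies above $c+L(a+tv)$.

Let $U'$ be the set of $b\in U$ such that $c+L(b)\neq L'(b)$ for all $L'\in\mathcal L$. Its complement is a finite union of sets $\{\lambda(b)=0\}$ and $\{\lambda(b)=c\}$. By the first condition in (4.4), the line $a+\mathbb{R}v$ lies in $U'$. Suppose that an orbit meets two of these sets, with proportional forms, at times differing by $s\neq0$. For a common multiple $\lambda$ of the two forms we then have $s\lambda(v)\equiv jc$ modulo $\Lambda$, with $j$ an integer. This is impossible for $j\neq0$ by (4.4), and for $j=0$ because $\lambda(v)$ has irrational direction. Thus Lemma 4.2 applies to $U'$.

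By a \textbf{state} over $b\in U'$ we mean an isomorphism class of covers of $E$ of the given degree, with marked points $D'$ above $L_{D'}(b)$, unbranched elsewhere, and with a chosen point $x$ above $c+L(b)$. The states form a finite covering of $U'$. Our universe, with the points $x_t$, defines a curve $y_t$ of states. By Lemma 4.2 this curve is dense in its connected component $Y$.

Fix $0<\delta<\min(\rho,\ell-\rho)$. Call a state \textbf{blocked} if one of the two rays from $x$ in the directions $\pm u$ meets a marked point at a distance less than $\delta$. No $y_t$ is blocked. Suppose that a state of $Y$ is blocked, and let $D'$ be the marked point met by the ray. Then $p(D')-L(b)\equiv\rho'u$ with $0<\rho'<\ell$, so $L_{D'}\neq L$. Hence $D'$ moves transversally to $u$ relative to $x$, and every nearby state becomes blocked after a short positive or negative time. This contradicts the density of $y_t$. Consequently, in every state of $Y$ the point $x$ is the centre of an open segment $J$ of length $2\delta$, parallel to $u$ and free of marked points.

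To reach a contradiction we now move a single particle. Since $r\geq2$, there is a coordinate $a_h$ which does not occur in $L$. Let $B$ be the marked point with $L_B=a_h$. Choose an irrational unit vector $\theta$ such that no line of $E$ in the direction $\theta$ contains two of the points $p(x_0)$ and $L'(a)$, $L'\in\mathcal L$. Starting from $y_0$, displace $a_h$ by $s\theta$, $s\geq0$, and keep the other coordinates fixed. Each of the listed points stays on its own line, so we obtain a path in $Y$. The projection of $J$ does not move along this path.

At $s=0$ there is no saddle connection parallel to $\theta$. So a ray leaving $B$ in the direction $\theta$ is dense, and it meets $J$ at a point $x'$ after some length $s_1$. For $s\leq s_1$, trace the ray back from $x'$. Its projection meets no projection of a marked point until it reaches $p(B)$, at distance $s_1-s$. By continuity in $s$ the ray ends at $B$. At $s=s_1$ the point $B$ therefore lies on $J$, which is a contradiction. $\square$

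\subsection{Periodic solutions}

\noindent\textbf{Proof of Theorem 4.1.} By section 4.1, every open subset of the phase space contains initial data given by a torus cover and a generic pair $(a,v)$.

Being cut is a stable property. Indeed, let $\xi$ be cut at time $t$. The saddle connection $\sigma_t$ persists under small changes of $a$, $v$ and $t$. As time varies, its direction passes through $\xi$ with nonzero angular velocity. So for all $(a',v',\xi')$ close to $(a,v,\xi)$, the direction $\xi'$ is cut at a time close to $t$. The directions at the marked points form a finite union of circles. By Lemma 4.3 and compactness, there is a neighbourhood of $(a,v)$ in which every direction is cut at some time.

In this neighbourhood choose $v'\in(\Lambda\otimes\mathbb{Q})^r$. Then choose $a'$ so that the line $a'+\mathbb{R}v'$ lies in $U$. The last requirement excludes only finitely many subtori of positive codimension. This line is closed. Continuation around it permutes the finite set of isomorphism classes of covers, with their marked points and involution, above $a'$. So after finitely many turns the cover returns to itself. The isomorphism continues to all times and descends to the required map $\Phi$.

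The initial direction of a permanent saddle connection is never cut. Hence this periodic universe has none, and Lemma 3.2 completes the proof. $\square$

\medskip
The mapping torus of a pseudo-Anosov class is hyperbolic of finite volume, by Thurston's theorem [19]. Taking $P_0=P$ and $P_0=\emptyset$, we obtain

\medskip\noindent\textbf{Corollary 4.4.} \textit{For the dense set of solutions in Theorem 4.1, the complement of the world lines in $\bar M$ is a hyperbolic 3-manifold of finite volume. If all $k_i\geq1$, then $\bar M$ itself is a closed hyperbolic 3-manifold.}

\medskip\noindent\textbf{Remark 4.5.} Without test particles, the rule (4.1) has the following consequences. Every spectrum made only of thorns and Y's is excluded. On the sphere at least ten particles are needed, and eight thorns with two saddles suffice. On the torus at least six are needed, and four thorns with two saddles suffice. In genus two the only surviving spectrum without thorns is $(2,2;-1)$. The spectrum $(2,2;+1)$, which has the same masses, is excluded.

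\section{Applications to knots, links and fibered 3-manifolds}

So far the masses were prescribed. We now prescribe the motion instead.

\medskip\noindent\textbf{Theorem 5.1.} \textit{Let $X\subset S$ be a finite set, possibly empty, and let $f$ be an orientation-preserving mapping class of $S\setminus X$ which fixes each puncture. There is a periodic quadratic universe containing only thorns, Y's and saddles, in which the points of $X$ are thorns, and whose monodromy becomes $f$ when the other particles are forgotten. All speeds can be made arbitrarily small.}

\medskip
Such an $f$ is a product of left and right Dehn twists about simple closed curves $c_1,\dots,c_N$ in $S\setminus X$, repetitions allowed ([20], chapter 4). We shall produce each twist by two saddles circling a flat cylinder. Their speeds must be constant, so the order of the twists has to be arranged through the geometry of the cylinders.

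\subsection{The static background}

The following is a variant of Thurston's construction of a flat metric from filling curves [13].

\medskip\noindent\textbf{Lemma 5.2.} \textit{There is a quadratic differential on $S$ with only simple zeros and poles, having poles at $X$, and there are closed flat cylinders $C_i$, free of singularities, with cores isotopic to $c_i$ in $S\setminus X$. Each $C_i$ is divided by two cross-sections into rectangles $R_i$ and $W_i$, such that $R_i$ takes up less than $1/N$ of the circumference and $W_i\cap C_j=\emptyset$ for $j\neq i$.}

\medskip\noindent\textbf{Proof.} Put the curves in general position. Add auxiliary curves so that their union is a connected 4-valent graph whose faces are discs, each containing at most one point of $X$. On every curve give one edge a very large length, and give all other edges length $1$. Assign to the curves distinct directions modulo $\pi$.

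Thicken each curve to a thin flat cylinder in its direction. At each crossing identify the two overlapping parallelograms by a map $w\rightarrow\pm w+c$, with the sign dictated by the orientation of the crossing. This gives a neighbourhood of the graph with polygonal boundary. Fold each side of the boundary in half and glue the two halves. The folding closes every boundary component, as would a disc, and creates a simple pole at the midpoint of each side. The corners give zeros or regular points. We obtain a quadratic differential on $S$ for which the curves are closed geodesics. In a face containing a point of $X$, we identify this point with one of the poles.

There are at least four poles. So the quadratic differentials with at most simple poles at these points form a complete linear system of degree at least $4g\geq 2g$, which has no base points. By Bertini's theorem, a small generic perturbation in this system has only simple zeros. The poles persist, and the closed geodesics persist with small changes. All crossings on $c_i$ still lie in an arc shorter than $1/N$ of its length. Sufficiently thin cylinders about $c_1,\dots,c_N$ have the required properties. $\square$

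\subsection{A moving slit}

Let $C$ be one of these cylinders. Use coordinates $x\in\mathbb{R}/\mathbb{Z}$ and $y\in[-1,1]$, proportional to the lengths along and across it. Let $|x|$ denote the distance to $0$ in $\mathbb{R}/\mathbb{Z}$. We may assume that $W=\{|x|\leq\frac12-\beta\}$, where $2\beta<1/N$. For $s\in\mathbb{R}/\mathbb{Z}$ join the points
\begin{equation}
b_-(s)=(s,-\tfrac12),\qquad b_+(s)=(-s,\tfrac12) \tag{5.1}
\end{equation}
by the slit
\begin{align}
\Sigma_s={}&\{x=s,\ -\tfrac12\leq y\leq0\}\cup\{|x|\leq|s|,\ y=0\}\nonumber\\
&\cup\{x=-s,\ 0\leq y\leq\tfrac12\}. \tag{5.2}
\end{align}
The slits sweep out a 2-chain in $C\times\mathbb{R}/\mathbb{Z}$ whose boundary modulo 2 consists of the two straight lines (5.1). Intersection with this chain defines a double cover branched along these lines. Its slice $F_s$ is obtained by gluing two copies of $C$ crosswise along $\Sigma_s$, and is a sphere with four holes.

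Fold both boundary circles of the second copy by $x\sim-x$. The result is an annulus $A_s$ with the same boundary as $C$. It contains two moving saddles and four thorns at rest.

\medskip\noindent\textbf{Lemma 5.3.} \textit{With these six particles forgotten, the monodromy of the family $A_s$ relative to its boundary is a single Dehn twist about the core. Reversing $s$ gives the opposite twist.}

\medskip\noindent\textbf{Proof.} Let $\psi(y)$ take the values $0,1,-1,0$ at $y=-1,-\frac12,\frac12,1$ and be linear in between. The maps
\begin{equation}
h_s(x,y)=(x+s\psi(y),\,y),\qquad 0\leq s\leq1, \tag{5.3}
\end{equation}
fix $\partial C$ and carry $b_\pm(0)$ to $b_\pm(s)$. They lift to homeomorphisms $F_0\rightarrow F_s$ which fix all four boundary circles. The lift of $h_1$ is the monodromy.

Cut $F_0$ along the preimages of the circles $y=\pm\frac12$. Above $y<-\frac12$ there are two annuli, each of degree one, and the same holds above $y>\frac12$. Across each of these four annuli $\psi$ increases by $1$. So the lift of $h_1$ is a twist of sign $+$ on each of them, and is the identity on the cuts. Above $|y|<\frac12$ there is one annulus of degree two, across which $\psi$ decreases by $2$. There the lift is one twist of sign $-$.

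After the folding, the cores of the two annuli adjacent to the folded circles bound discs. The other three cores are isotopic to the core of $A_0$. The total twist is therefore $1-1+1=1$. $\square$

\subsection{Realization of mapping classes}

\noindent\textbf{Proof of Theorem 5.1.} Start with the static universe given by Lemma 5.2. In $C_i$ use the slit (5.2) with $s=s_i\pm t/T$, choosing the sign which gives the required twist. Call the slit \textbf{idle} while $|s|<\frac12-\beta$, and \textbf{active} otherwise. An idle slit lies inside $W_i$.

Each slit is active during one interval of length less than $T/N$ per period. Choose the phases $s_i$ so that these intervals are disjoint and follow the order of the twists in $f$. Since $W_i$ does not meet $C_j$ for $j\neq i$, the slits are disjoint at all times. So all $N$ replacements of $C_i$ by $A_s$ can be made simultaneously. The result is a quadratic universe of period $T$. The speed of a saddle is the circumference of its cylinder divided by $T$, and is as small as desired for large $T$.

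An idle slit only replaces the disc $W_i$ by another disc with the same boundary. When all slits are idle, the slice is therefore identified with $(S,X)$, canonically up to isotopy. While the $i$-th slit is active, nothing changes outside $C_i$ and the discs $W_j$, $j\neq i$. By Lemma 5.3 the identification changes by the required twist about $c_i$. Over a full period these twists compose to $f$. $\square$

\medskip\noindent\textbf{Corollary 5.4.} \textit{A closed connected oriented 3-manifold is the compactified spacetime of a periodic quadratic universe if and only if it fibers over the circle. The complement of any fibered knot or link, in $S^3$ or in another closed oriented 3-manifold, is homeomorphic to the complement of the world lines of some of the thorns in such a spacetime.}

\medskip\noindent\textbf{Proof.} The first statement follows from Definition 2.4 and from Theorem 5.1 with $X=\emptyset$. For the second, cap each boundary circle of the fiber with a once-punctured disc. The monodromy of the link becomes a mapping class of a surface $S\setminus X$ which fixes each puncture, and its mapping torus is the link complement. Now apply Theorem 5.1. $\square$

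\section{Discussion}

\subsection{Comparison with the kinematical sum rules}

Masur and Smillie [3] also determined the possible singularities of the invariant foliations of pseudo-Anosov maps. Such a map stretches its own quadratic differential. The period map of a universe instead preserves $q_t$, and the pseudo-Anosov behaviour comes from the braiding of the particles. This is why the extra condition (4.1) appears. The invariant foliations of $f$ are not those of $q_t$, and we have not determined their singularities.

\subsection{The sign of the masses}

As in the sum rules of Ref.[2], we have allowed all orders $k\geq-1$. Positive orders correspond to negative masses in Eq.(2.1), and Theorem 4.1 shows exactly when they can be avoided. With nonnegative masses, pseudo-Anosov motion occurs only on a sphere with four thorns and at least two test particles, or on a torus with at least three test particles. The torus case agrees with the classification of Hui [10]. Saddles cannot be dropped from Theorem 5.1 either, because a universe containing only thorns and Y's is static.

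\subsection{Other holonomies}

Our results concern universes whose slices are given by quadratic differentials, as in Definition 2.2. They do not exclude periodic pseudo-Anosov solutions with $r\leq1$ among flat spacetimes whose holonomy contains boosts or other rotations. Rotations of order four and six are of interest for tetratic and hexatic textures. We leave these cases open.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item S.Deser, R.Jackiw and G.'t Hooft, Three-dimensional Einstein gravity: dynamics of flat space, Ann.Phys. 152 (1984) 220--235.
\item A.Kholodenko, Use of quadratic differentials for description of defects and textures in liquid crystals and 2+1 gravity, arXiv preprint, January 1999.
\item H.Masur and J.Smillie, Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms, Comment.Math.Helv. 68 (1993) 289--307.
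\item R.Benedetti and E.Guadagnini, Classical Teichm\"{u}ller theory and (2+1) gravity, Phys.Lett.B 441 (1998) 60--68.
\item R.Benedetti and E.Guadagnini, Geometric cone surfaces and (2+1)-gravity coupled to particles, gr-qc/0004041.
\item T.Barbot and C.Meusburger, Particles with spin in stationary flat spacetimes, arXiv:1108.1005.
\item W.P.Hooper and B.Weiss, Rel leaves of the Arnoux--Yoccoz surfaces, arXiv:1508.05363.
\item K.Winsor, Dense real Rel flow orbits and absolute period leaves, arXiv:2207.04628.
\item J.Chaika and B.Weiss, On the ergodic theory of the real Rel foliation, Forum Math.Pi 12 (2024), arXiv:2301.02483.
\item C.O.Y.Hui, A geometric classification of rod complements in the 3-torus, arXiv:2307.06317.
\item C.O.Y.Hui and J.Purcell, On the geometry of rod packings in the 3-torus, arXiv:2212.04662.
\item H.Hilden, M.T.Lozano, J.M.Montesinos and W.Whitten, On universal groups and three-manifolds, Invent.Math. 87 (1987) 441--456.
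\item W.Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, Bull.Am.Math.Soc. 19 (1988) 417--431.
\item A.Fathi, F.Laudenbach and V.Po\'{e}naru, Travaux de Thurston sur les surfaces, Ast\'{e}risque 66--67 (1979).
\item N.Brady, Branched coverings of cubical complexes and subgroups of hyperbolic groups, J.London Math.Soc. 60 (1999) 461--480.
\item M.Bridson and A.Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer-Verlag, Berlin, 1999.
\item W.Veech, The Teichm\"{u}ller geodesic flow, Ann.Math. 124 (1986) 441--530.
\item H.Masur and S.Tabachnikov, Rational billiards and flat structures, in \textit{Handbook of Dynamical Systems}, Vol.1A, North-Holland, Amsterdam, 2002.
\item J.-P.Otal, Le th\'{e}or\`{e}me d'hyperbolisation pour les vari\'{e}t\'{e}s fibr\'{e}es de dimension 3, Ast\'{e}risque 235 (1996).
\item B.Farb and D.Margalit, \textit{A Primer on Mapping Class Groups}, Princeton U.Press, Princeton, 2012.
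\end{enumerate}

\end{document}
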